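\documentclass{amsart}
\usepackage{amsmath,amssymb,fullpage}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{rmks}[thm]{Remarks}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\sN}{{\mathcal N}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\Res}{Res}

\title{Cutoff Monodromy and Renormalization with Poles of Any Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
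\begin{document}
\maketitle

\section{Introduction}
\subsection{} Bloch and Kreimer \cite{BK} proposed to renormalize a divergent Feynman integral by shrinking the simplex of integration by a parameter $t$ and following the shrunken simplex as $t$ turns around the origin. Their main theorem concerns graphs whose subgraphs are all at worst logarithmically divergent. It describes the monodromy by a nilpotent matrix indexed by flags of subgraphs, and it produces the renormalized value as a period of a limiting mixed Hodge structure. Worse divergences have to be removed from the integrand beforehand.

Here we determine the monodromy of the simplex exactly and drop the restriction on the integrand. For a graph with $h$ loops the simplex generates one Jordan block, of size exactly $h$. The computation corrects the matrix of \cite{BK} for nested subgraphs. It extends to dimensional regularization and, as Bloch and Kreimer expected, to all polynomials with non-negative coefficients. We also settle their question whether the simplex and their tubes span a sub-Hodge structure of the limit. They do not, as soon as the graph contains a subdivision of the complete graph $K_4$.

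\subsection{Physics Introduction}
Shrinking the simplex amounts to a lower cutoff on the Schwinger parameters. We find that, whatever the numerator and the degree of divergence, the cutoff projective integral of an $h$-loop graph is a polynomial of degree at most $h-1$ in $\log t$ whose coefficients are convergent Laurent series. The monodromy extracts these coefficients. In dimension $4-2s$ the $h$ powers of the logarithm separate into the powers $t^{js}$, $0\le j<h$, and the part with $j=0$ gives the dimensionally regularized integral. Thus power divergences, and the poles on which minimal subtraction is based, can both be read from the monodromy. Both were placed outside the method in \cite[Remarks 1.1(i)]{BK}.

Brown and Kreimer \cite{BrK} later gave convergent parametric formulas for renormalized amplitudes. They treat quadratic subdivergences by partial integration, which changes the integrand. Brown \cite{Br} attached motivic periods to convergent amplitudes and pointed out the need for a regularized version. Dupont, Panzer and Pym \cite{DPP} gave a cohomological theory of logarithmically divergent integrals. The monodromy of the cutoff is not the subject of these papers.

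Expansions in powers and logarithms belong to the method of regions. Its polyhedral form is due to Pak and Smirnov \cite{PS}; for positive polynomials see \cite{SSS} and the recent derivation by P\~oldaru \cite{Po}. We claim no novelty for the shape of such expansions. Our results concern the homology classes behind them, the exact size of the Jordan blocks, and the Hodge theory.

\subsection{Math Introduction}
Let $\Gamma$ be a connected {\it core} (bridgeless) graph with $n\ge2$ edges and $h$ loops. Let $\psi=\sum_T\prod_{e\notin T}A_e$, the sum being over spanning trees, and let $X\subset\P^{n-1}$ be its zero locus. Write $\Delta$ for the coordinate divisor and $\sigma$ for the real coordinate simplex. Fix an $n\times n$ matrix $Q$ with positive entries and put
\begin{equation}\label{cut}
g_t=1+tQ,\qquad \Delta_t=g_t(\Delta),\qquad \sigma_t=g_t(\sigma)\quad(t>0).
\end{equation}
This is the family of \cite[\S6]{BK}, where $Q$ is generic and close to the matrix of ones. Let $m$ be the monodromy of $H_{n-1}(\P^{n-1}-X,\Delta_t)$ around $t=0$, and let $N$ be the logarithm of its unipotent part. (In relative groups the second entry is always intersected with the first.) We prove the following.

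\smallskip\noindent
(A) Every $m^k\sigma_t$ is represented by a single explicit simplex, and
\[
(m-1)^h\sigma_t=0,\qquad (m-1)^{h-1}\sigma_t\neq0 .
\]
For an arbitrary polynomial with non-negative coefficients the same holds for a power of $m$, with $h-1$ replaced by the largest dimension of a bounded cell in an associated polyhedral complex (proposition \ref{chain}, theorems \ref{general} and \ref{graph}).

\smallskip\noindent
(B) With the twisted coefficients of dimensional regularization and $q=e^{2\pi is}$,
\[
(m-1)(m-q)\cdots(m-q^{h-1})\,\sigma_t=0,
\]
and for generic $s$ this is the minimal polynomial (theorem \ref{graph}).

\smallskip\noindent
(C) The renormalization theorem holds, with an $h\times h$ matrix, for every algebraic $(n-1)$-form on $\P^{n-1}-X$ (theorem \ref{renorm}). Dimensional regularization is the projection to the eigenvalue $1$ (theorem \ref{dimreg}).

\smallskip\noindent
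(D) In the limiting mixed Hodge structure, $N^k\sigma_t$ has weight exactly $-2k$ for $k<h$. The simplex and the tubes of \cite{BK} lie in a natural sub-Hodge structure which maps to the homology of the graph motive of \cite{BEK}. Their own span is not a sub-Hodge structure if $\Gamma$ contains a subdivision of $K_4$ (proposition \ref{weights}, theorems \ref{bounded} and \ref{notsub}).

\begin{rmks}
(i) Jordan forms of monodromy have been computed from Newton polytopes for sch\"on hypersurfaces \cite{St,ST}. Graph hypersurfaces are in general singular inside the torus, so those results do not apply. Positivity of the coefficients takes the place of that hypothesis.\newline
(ii) We describe the monodromy on the submodule generated by $\sigma_t$, which is all that the integrals see. We do not determine the monodromy or the weight filtration on the whole homology group.
\end{rmks}

A two-dimensional model shows where we differ from \cite{BK}. The integral of $dx\,dy/xy$ over the part of the unit square with $x\ge t$ and $y\ge t$ is $(\log t)^2$. Over the part with $xy\ge t$ it is $\frac12(\log t)^2$. If $x$ and $y$ define the exceptional divisors of two nested subgraphs, the tubes of \cite{BK} belong to the first region, while $\sigma_t$ has the shape of the second.

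\subsection{Leitfaden}
Section \ref{secchain} constructs the chains. Section \ref{sectile} divides the simplex into pieces on which the polynomials are monomials up to units, and section \ref{secgraph} makes the pieces explicit for graphs. Section \ref{secmono} computes the monodromy in general, and section \ref{secN} does so for graphs. Section \ref{secren} contains the renormalization theorems and section \ref{seclim} the Hodge theory. From \cite{BK} we use only the toric geometry of \S\S3 and 5, and only in the last section.

\section{Topological Chains for Positive Polynomials}\label{secchain}
Put $d=n-1\ge1$ and $\Omega=\sum(-1)^{i-1}a_i\,da_1\wedge\cdots\widehat{da_i}\cdots\wedge da_n$.

\begin{defn}
A {\it positive family} is a list $F_1,\dots,F_r$ of polynomials in $a_1,\dots,a_n,t$ with non-negative real coefficients, each homogeneous of positive degree in $a$, such that $F_i>0$ on $\sigma$ for $t>0$. We put $F=F_1\cdots F_r$ and $U_t=\P^d-\{F(\cdot,t)=0\}$.
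\end{defn}

The positivity on $\sigma$ says that for every $e$ some monomial $a_e^{\deg F_i}t^j$ occurs in $F_i$.

\begin{ex}\label{cutfam}
Let $f_1,\dots,f_r$ be non-constant homogeneous polynomials in $A$ with non-negative coefficients. Their {\it cutoff family} is $F_i(a,t)=f_i(g_ta)$. It is a positive family, because $g_ta$ has positive entries for $a\in\sigma$ and $t>0$. The substitution $A=g_ta$ identifies $(U_t,\Delta,\sigma)$ with $(\P^d-\{f_1\cdots f_r=0\},\Delta_t,\sigma_t)$.
\end{ex}

For $s\in\C^r$ with $\sum s_i\deg F_i=0$, put $\bF^s=\prod F_i^{s_i}$. Let $H_t(s)$ be the homology $H_d(U_t,\Delta)$ with coefficients in the local system spanned by the branches of $\bF^s$. For $s=0$ we take rational coefficients. By generic topological triviality \cite{V}, these groups form a local system on a punctured disk $D^*$ which does not depend on $s$. Its monodromy is $m$. We write $\sigma_t$ for the multivalued flat section given for $t>0$ by $\sigma$ with the principal branch. Its periods are the multivalued holomorphic functions
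\begin{equation}\label{period}
I(t)=\int_{\sigma_t}\bF^s\omega,\qquad \omega=\frac{R(a,t)\,\Omega}{F_1^{k_1}\cdots F_r^{k_r}},
\end{equation}
where $R$ is a polynomial, homogeneous in $a$ of degree $\sum k_i\deg F_i-n$. We let $m$ act on such functions by analytic continuation.

\begin{lem}\label{detect}
(i) A class in $H_t(s)$ on which all the forms $\bF^s\omega$ have integral zero is zero.\newline
(ii) Let $Z$ be a Stein manifold of dimension $d$ with a simple normal crossings divisor $E$. A class in $H_d(Z,E;\Q)$ on which all holomorphic $d$-forms have integral zero is zero.
\end{lem}
\begin{proof}
The cohomology of $(Z,E)$ is the hypercohomology of $\Omega^*_Z(\log E)(-E)$. As $Z$ is Stein, it is computed by global sections. The last term of the complex is $\Omega^d_Z$, so $H^d(Z,E;\C)$ is spanned by global $d$-forms. This gives (ii). For (i), $U_t$ is affine and the connection $d+d\log\bF^s$ has regular singularities. By Deligne's comparison theorem \cite[II.6]{D}, applied to each stratum of $\Delta$, the same argument works with algebraic forms.
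\end{proof}

For $\operatorname{Re}\kappa=1$ let $\sigma^\kappa$ be the singular simplex
\[
\sigma\to\P^d(\C),\qquad [a_1,\dots,a_n]\mapsto[a_1^\kappa,\dots,a_n^\kappa],\qquad 0^\kappa=0 .
\]
This map is Lipschitz and sends each face of $\sigma$ into the corresponding component of $\Delta$. Shifting the phases of a positive real cycle according to the logarithms of the coordinates is an idea used in mirror symmetry; see \cite{AGIS}. For our chains it can be done by a closed formula.

\begin{prop}\label{chain}
Let $c$ be the smallest non-zero coefficient of $F$ divided by the sum of all its coefficients. If $\varepsilon>0$ is small and $|\theta|<c\,|\log\varepsilon|$, then the class $\sigma_{\varepsilon e^{i\theta}}$ is represented by $\sigma^\kappa$ with $\kappa=1+i\theta/\log\varepsilon$. In particular, for fixed $k$ and small $\varepsilon$,
\[
m^k\sigma_\varepsilon=\big[\sigma^{1+2\pi ik/\log\varepsilon}\big].
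\]
\end{prop}
\begin{proof}
Write $\kappa=1+i\eta$, so $|\eta|<c$ and $\varepsilon e^{i\theta}=\varepsilon^\kappa$. Let $c_\alpha>0$ be the coefficients of $F$. Fix $a\in\sigma$ and write the values of the monomials of $F$ at $(a,\varepsilon)$ as $My_\alpha$, with $M>0$ and $\max y_\alpha=1$. Then
\[
F(a^\kappa,\varepsilon^\kappa)=M^\kappa\sum c_\alpha y_\alpha^\kappa .
\]
For $0\le y\le1$ we have $|y^\kappa-y|\le|\eta|\,y|\log y|\le|\eta|$. The real part of the sum is therefore at least $\min c_\alpha-|\eta|\sum c_\alpha>0$. So the $\sigma^\kappa$ form a continuous family of relative cycles in the pairs $(U_{\varepsilon e^{i\theta}},\Delta)$, starting from $\sigma$. With the branch of $\bF^s$ carried along by continuity, such a family is a flat section.
\end{proof}

\section{Combinatorics of tilings}\label{sectile}
For $0<t<1$ we parametrize the interior of $\sigma$ by $a_e=t^{u_e}$, with $u\in\R^n/\R\one$ and $\one=(1,\dots,1)$. For a non-zero polynomial $R(a,t)$ put
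\[
\val R(u)=\min\{\langle\mu,u\rangle+j\ :\ a^\mu t^j\text{ occurs in }R\}.
\]
A {\it cell} of the family is a non-empty subset of $\R^n/\R\one$ defined by requiring that certain monomials of $F$ all attain the minimum in $\val F$. The cells form a rational polyhedral complex. No cell contains a line, since every $a_e^{\deg F}$ occurs in $F$ with some power of $t$. Each $\val F_i$ is affine on each cell, because these functions are concave and their sum is affine there. We put
\begin{align*}
\delta&=\text{the largest dimension of a bounded cell},\\
\ell&=\text{a common denominator of the vertices}.
\end{align*}

A {\it tile} is a $d$-dimensional set
\[
\tau=\operatorname{conv}(v_0,\dots,v_p)+\R^{\ge0}w_1+\dots+\R^{\ge0}w_{d-p},
\]
with rational $v_i$ and integral $w_j$, on which all $\val F_i$ are affine. A {\it tiling} is a finite covering of $\R^n/\R\one$ by tiles which overlap in measure zero. This is the geometric sector decomposition of \cite{KU} with a parameter.

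\begin{lem}\label{tiling}
There is a tiling in which every tile has $p\le\delta$ and every $v_i$ is a vertex of the cell complex.
\end{lem}
\begin{proof}
We divide cells of every dimension into simplices plus simplicial cones, by induction on the dimension. A bounded cell is triangulated without new vertices. In an unbounded cell choose an integral vector $w\neq0$ in the recession cone. As the cell contains no line, the ray in direction $-w$ from any of its points leaves it through a facet not parallel to $w$. So the cell is the union of the sets $\phi+\R^{\ge0}w$ over these facets $\phi$, with overlaps of lower dimension. Now divide the facets. This step does not increase $p$.
\end{proof}

\section{The Graph Polynomial}\label{secgraph}
Let $\Gamma$ be as in the introduction. Subgraphs $\gamma$ are sets of edges, with $|\gamma|$ edges, $h(\gamma)$ loops and indicator vector $\one_\gamma$. The empty subgraph counts as core.

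To allow masses and momenta, let $\Xi$ be a polynomial with non-negative coefficients which has the same monomials as $(\sum A_e)\psi$. One may take $\Xi=(\sum A_e)\psi$ itself. One may also take the second Symanzik polynomial $\phi+\psi\sum m_e^2A_e$ with Euclidean momenta and positive masses. (Other Euclidean kinematics fall under theorem \ref{general}.) We consider the cutoff family $F_1$ of $\psi$ and the cutoff family $(F_1,F_2)$ of $(\psi,\Xi)$. The cones in the next proof are a form of Speer's sectors \cite{Sp}.

\begin{lem}\label{graphtile}
Both families admit a tiling in which the vertices of each tile are $\one_{\gamma_p},\dots,\one_{\gamma_{h-1}}$ for some $p\ge0$ and some core subgraphs $\gamma_p\subset\dots\subset\gamma_{h-1}$ with $h(\gamma_j)=j$. Moreover $\val F_1(\one_{\gamma_j})=\val F_2(\one_{\gamma_j})=j$.
\end{lem}
\begin{proof}
Normalize $u$ by $\min u_e=0$. All entries of $Q$ are positive, so $(g_ta)_e$ has valuation $\min(u_e,1)$. There are no cancellations, and hence
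\[
\val F_1(u)=\val F_2(u)=\min_T\sum_{e\notin T}\min(u_e,1).
\]
Suppose the $u_e$ are distinct, and put $\gamma_h=\Gamma$. Given $\gamma_j$ with $j\ge 1$, let $c_j$ be its edge with smallest $u_e$, and let $\gamma_{j-1}$ be $\gamma_j-c_j$ with its bridges removed. Then $\gamma_j$ is core and has $j$ loops. The closure of the set of $u$ giving a fixed sequence $(c_j)$ is defined by $u_{c_j}\le u_e$ for $e\in\gamma_j$. It is the simplicial cone
\begin{equation}\label{cone}
u=\sum_{j=1}^{h-1}\alpha_j\one_{\gamma_j}+\sum_{e\notin\{c_1,\dots,c_h\}}\beta_e\one_e,\qquad \alpha_j,\beta_e\ge0 .
\end{equation}

The complements of spanning trees are the bases of a matroid. The sequence $c_h,\dots,c_1$ is a run of the greedy algorithm in this matroid, for any weights which are a non-decreasing function of $u_e$. It therefore gives a basis of least weight, and on \eqref{cone} we have
\[
\val F_1(u)=\sum_j\min(u_{c_j},1),\qquad u_{c_j}=\alpha_j+\dots+\alpha_{h-1}.
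\]
This function is affine on each piece $u_{c_{p+1}}\le1\le u_{c_p}$, $0\le p\le h-1$, where the second inequality is omitted for $p=0$. That piece is the sum of $\operatorname{conv}(\one_{\gamma_p},\dots,\one_{\gamma_{h-1}})$ and the cone on $\one_{\gamma_1},\dots,\one_{\gamma_p}$ and the $\one_e$ of \eqref{cone}. So it is a tile. Finally, $c_i\in\gamma_j$ if and only if $i\le j$, which gives the values at the vertices.
\end{proof}

\section{Monodromy}\label{secmono}
\begin{lem}\label{fibre}
Let $G$ be holomorphic near $[0,1]^{p+1}$, let $\lambda_0,\dots,\lambda_p\in\C$, and let $n_i$ be the number of $i'$ with $\lambda_{i'}-\lambda_i\in\Z$. For small $z>0$,
\[
\int_{\substack{x\in(0,1]^{p+1}\\ x_0\cdots x_p=z}}G(x)\prod_{i=0}^px_i^{\lambda_i}\,\frac{dx_1\cdots dx_p}{x_1\cdots x_p}
=\sum_{i=0}^p\sum_{j<n_i}z^{\lambda_i}g_{ij}(z)(\log z)^j,
\]
with $g_{ij}$ holomorphic at $0$.
\end{lem}
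\begin{proof}
The measure is symmetric in $x_0,\dots,x_p$. Choose $0<\rho<1$ so that $G$ is holomorphic and bounded at all points within $2\rho$ of the cube in each coordinate. Split the domain according to the set $S=\{i:x_i\le\rho\}$, which is non-empty if $z<\rho^{p+1}$. Put $x_i=\rho\xi_i$ for $i\in S$, and fix the other coordinates $x'$ in $[\rho,1]$. Then $G=\sum_kG_k(x')\xi^k$ with $|G_k|\le C2^{-|k|}$, and the constraint becomes
\[
\prod_{i\in S}\xi_i=\zeta:=z\rho^{-|S|}\prod_{i\notin S}x_i^{-1}<1 .
\]
The Hermite--Genocchi formula for divided differences gives
\[
\int_{\prod\xi_i=\zeta}\ \prod_{i\in S}\xi_i^{\lambda_i+k_i}=(-1)^{|S|-1}\sum_w\Res_w\frac{\zeta^w}{\prod_{i\in S}(w-\lambda_i-k_i)} .
\]
The residue at $\lambda_i+k_i$ is $\zeta^{\lambda_i+k_i}$ times a polynomial in $\log\zeta$ of degree less than $n_i$. The distance between distinct poles is bounded below independently of $k$, so the coefficients of these polynomials are bounded. The sums over $k$ are thus power series converging for $|\zeta|\le1$, uniformly in $x'$. Integration over $x'$ gives the assertion.
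\end{proof}

For the integrand in \eqref{period} define two functions on $\R^n/\R\one$:
\[
\lambda(u)=\sum s_i\val F_i(u),\qquad \nu(u)=\val R(u)+\sum u_e-\sum k_i\val F_i(u).
\]

\begin{prop}\label{expand}
Let $\tau$ be a tile with $\ell v_0,\dots,\ell v_p$ integral. Let $n_i$ be the number of $i'$ with $\ell\lambda(v_{i'})-\ell\lambda(v_i)\in\Z$. For small $t>0$ the contribution of $\tau$ to $I(t)$ is
\[
\sum_{i=0}^p\sum_{j<n_i}t^{\lambda(v_i)+\nu(v_i)}g_{ij}(t^{1/\ell})(\log t)^j,
\]
with $g_{ij}$ holomorphic at $0$.
\end{prop}
\begin{proof}
Represent the $v_i$ and $w_j$ by vectors whose smallest entry is $0$. The set $\{t^u:u\in\tau\}$ is parametrized by
\[
a=\prod_ix_i^{\ell v_i}\prod_jy_j^{w_j},\qquad x_0\cdots x_p=t^{1/\ell},\qquad 0<x_i,y_j\le1 .
\]
The form $\Omega/(a_1\cdots a_n)$ becomes a constant times $\prod_{i\ge1}(dx_i/x_i)\prod_j(dy_j/y_j)$.

Let $E$ be one of $F_1,\dots,F_r$. Since $\val E$ is affine on $\tau$, one monomial of $E$ attains the minimum on all of $\tau$. In the coordinates $x,y$ it divides the other monomials. It does not involve $y_j$, because $E$ has a monomial $a_e^{\deg E}t^{j'}$ with $(w_j)_e=0$. Hence $E$ is $\prod x_i^{\ell\val E(v_i)}$ times a polynomial with non-negative coefficients and positive constant term. Every complex power of that polynomial is holomorphic near the closed unit cube.

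The product $R\,a_1\cdots a_n$ is divisible by $\prod x_i^{\ell(\val R(v_i)+\langle\one,v_i\rangle)}$, and by every $y_j$ because $w_j\neq0$. After integrating over $y$ we are in the situation of lemma \ref{fibre}, with $z=t^{1/\ell}$ and $\lambda_i=\ell\lambda(v_i)+\ell\nu(v_i)$. Here $\ell\nu(v_i)$ is an integer.
\end{proof}

\begin{thm}\label{general}
For every positive family, and in particular for the cutoff family of any polynomial with non-negative coefficients,
\[
(m^\ell-1)^{\delta+1}\sigma_t=0,\qquad(m^\ell-1)^{\delta}\sigma_t\neq0\qquad\text{in }H_t(0).
\]
\end{thm}
\begin{proof}
By lemma \ref{tiling} and proposition \ref{expand}, every period with $s=0$ has the form
\begin{equation}\label{logs}
I(t)=\sum_{j\le\delta}g_j(t^{1/\ell})(\log t)^j
\end{equation}
with $g_j$ meromorphic at $0$. Such a function is killed by $(m^\ell-1)^{\delta+1}$. Lemma \ref{detect} gives the first assertion.

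For the second, let $\tau$ be a bounded cell of dimension $\delta$. Let $k$ be the number of monomials of $F$ which attain the minimum on all of $\tau$, and let $a^\mu t^j$ be their product. The function
\[
\varphi(u)=\langle\mu,u\rangle+j-k\val F(u)
\]
on $\R^n/\R\one$ is convex, piecewise linear and non-negative, with zero set $\tau$. So it lies between two positive multiples of the distance to $\tau$. If $\mu_e$ were $0$, then $\varphi$ would be bounded on the ray $\R^{\ge0}\one_e$, which is impossible as $\tau$ is bounded. Hence
\[
\omega=\frac{a^\mu t^j}{F^k}\,\frac{\Omega}{a_1\cdots a_n}
\]
is a form of type \eqref{period}. Put $L=-\log t$, and write $\asymp$ for equality up to factors bounded above and below. As $F(t^u,t)\asymp t^{\val F(u)}$, we get
\[
|I(t)|\asymp L^d\int e^{-L\varphi(u)}du\asymp L^d\cdot L^{-(d-\delta)}=L^\delta .
\]
This forces $g_\delta\neq0$ in \eqref{logs}. Therefore $(m^\ell-1)^\delta I=\delta!\,(2\pi i\ell)^\delta g_\delta\neq0$.
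\end{proof}

\section{The Jordan block}\label{secN}
We return to graphs and put
\[
\chi=\psi^{h+1}/\Xi^h .
\]
When $\Xi$ is the second Symanzik polynomial, lowering the dimension of space-time by $2s$ multiplies the projective Feynman integrand by $\chi^s$. From now on $s$ is one complex number and $q=e^{2\pi is}$.

For a spanning tree $T$, let $\partial_T$ be the iterated boundary map to the relative homology of the face $\{a_e=0,\ e\in T\}\cong\P^{h-1}$. It commutes with $m$ and takes $\sigma_t$, up to sign, to the simplex of that face.

\begin{thm}\label{graph}
Let $\Gamma$ be a connected core graph with $h$ loops and at least two edges.\newline
(i) In $H_d(\P^d-X,\Delta_t;\Q)$ we have $(m-1)^h\sigma_t=0$ and $(m-1)^{h-1}\sigma_t\neq0$. Indeed $\partial_T(m-1)^{h-1}\sigma_t\neq0$ for every spanning tree $T$.\newline
(ii) In the homology of $(\P^d-\{\psi\Xi=0\},\Delta_t)$ twisted by $\chi^s$ we have, for every $s\in\C$,
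\begin{equation}\label{minpol}
\prod_{j=0}^{h-1}(m-q^j)\,\sigma_t=0 .
\end{equation}
For $s$ outside a discrete set, this is the minimal polynomial of $m$ on the submodule generated by $\sigma_t$.
\end{thm}
\begin{proof}
Apply proposition \ref{expand} to the tiling of lemma \ref{graphtile}, with $\ell=1$. We have $\lambda(\one_{\gamma_j})=(h+1)js-hjs=js$, and each $j$ occurs at most once in a tile. So every period is a sum of terms $t^{js}g(t)(\log t)^k$, where $g$ is meromorphic and $k$ is less than the number of $j'\in\{0,\dots,h-1\}$ with $q^{j'}=q^j$. Such a term is killed by $(m-q^j)^{k+1}$, which divides the product in \eqref{minpol}. Lemma \ref{detect} now gives \eqref{minpol}. The same argument for $\psi$ alone gives $(m-1)^h\sigma_t=0$.

The non-vanishing in (i) is clear for $h=1$, when the face is a point. For $h\ge2$ the restriction of $F_1$ to the face is a positive family in the $h$ variables $a_c$, $c\notin T$. On the face the $A_e$ with $e\in T$ have the largest possible valuation $1+\min u$. So the valuation of the restricted polynomial is
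\[
\sum_{c\notin T}\min(u_c,1+\min u).
\]
The cell of the monomial $\prod_{c\notin T}a_c$ is therefore $\{\max u-\min u\le1\}$, which is bounded of dimension $h-1$. Theorem \ref{general}, applied to the face, gives $(m-1)^{h-1}\partial_T\sigma_t\neq0$.

Removing $\Xi=0$ cannot make the class $(m-1)^{h-1}\sigma_t$ vanish, since it maps to the class in (i). By lemma \ref{detect} it has a non-zero period on some form $\omega$ at some $t$. For each $k$, the integral of $\chi^s\omega$ over $\prod_{j\neq k}(m-q^j)\sigma_t$ is an entire function of $s$ which is non-zero at $s=0$. Outside the zeros of these $h$ functions, no proper divisor of \eqref{minpol} kills $\sigma_t$.
\end{proof}

Thus $\sigma_t,N\sigma_t,\dots,N^{h-1}\sigma_t$ is a basis of the submodule generated by $\sigma_t$ in the untwisted homology. On it $N=\sum_{j=1}^{h-1}(-1)^{j-1}(m-1)^j/j$, so proposition \ref{chain} gives each basis vector as an explicit rational combination of simplices.

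\section{Renormalization: poles of any order}\label{secren}
Consider any non-zero form
\[
\omega=\frac{R(A)\,\Omega}{\psi^k\,\Xi^{k'}},\qquad k,k'\ge0,
\]
on $\P^d$. Let $\ord_\gamma R$ be the least degree of a monomial of $R$ in the variables of $\gamma$, and put
\[
b(\gamma)=(k+k')h(\gamma)-|\gamma|-\ord_\gamma R,\qquad b=\max_{\gamma\subsetneq\Gamma\text{ core}}b(\gamma)\ \ge b(\emptyset)=0 .
\]
For $\omega=\Omega/\psi^2$ the number $2b(\gamma)$ is the superficial degree of divergence of $\gamma$. The hypothesis of the renormalization theorem in \cite[\S9]{BK} is then $b=0$. Let $J$ be the $h\times h$ matrix with ones just above the diagonal and zeros elsewhere.

\begin{thm}\label{renorm}
For every $\omega$ there are functions $g_0,\dots,g_{h-1}$, with $t^bg_j$ holomorphic at $0$, such that
\[
\int_{\sigma_t}\omega=\sum_{j=0}^{h-1}g_j(t)(\log t)^j .
\]
They are given by the monodromy:
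\begin{equation}\label{untwist}
\exp\Big(-J\frac{\log t}{2\pi i}\Big)\Big(\int_{N^j\sigma_t}\omega\Big)_{0\le j<h}=\Big(j!\,(2\pi i)^jg_j(t)\Big)_{0\le j<h}.
\end{equation}
If $b=0$, this column vector has a limit as $t\to0$. For every $\Gamma$ there is a form with $k'=0$ and $g_{h-1}\neq0$.
\end{thm}
\begin{proof}
Pull $\omega$ back by $g_t$ and use lemma \ref{graphtile} and proposition \ref{expand}. At a vertex $\one_\gamma$ the variable $A_e$ has valuation $1$ for $e\in\gamma$ and $0$ otherwise, so $\nu(\one_\gamma)\ge-b(\gamma)$. This gives the expansion. On such expansions $m$ adds $2\pi i$ to $\log t$, so $N$ acts as $2\pi i\,\partial/\partial\log t$ with the $g_j$ held fixed. Now \eqref{untwist} is Taylor's formula. The last assertion follows from $N^{h-1}\sigma_t\neq0$ and lemma \ref{detect}.
\end{proof}

In particular the finite part of the integral, for any degree of divergence, is the constant Laurent coefficient of
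\[
g_0(t)=\sum_{j=0}^{h-1}\binom{-\log t/2\pi i}{j}\int_{(m-1)^j\sigma_t}\omega .
\]
The integrand has not been altered.

\subsection{Cutoff vs dimensional regularization}
On the simplex $\sum A_e=1$ we have $\chi\asymp\psi\asymp\Xi$. Hence $\Phi(s)=\int_\sigma\chi^s\omega$ converges for $\operatorname{Re}s\gg0$. Its meromorphic continuation, whose existence is classical \cite{Sp}, is the dimensionally regularized integral.

\begin{thm}\label{dimreg}
The class $\zeta_t=\prod_{j=1}^{h-1}(m-q^j)\sigma_t$ is invariant under $m$. For every $s$ the function $\int_{\zeta_t}\chi^s\omega$ is holomorphic at $t=0$, and
\[
\prod_{j=1}^{h-1}(1-q^j)\cdot\Phi(s)=\lim_{t\to0}\int_{\zeta_t}\chi^s\omega .
\]
\end{thm}
\begin{proof}
Invariance is \eqref{minpol}. So the integral over $\zeta_t$ is holomorphic on $D^*\times\C$, and its Laurent coefficients in $t$ are entire in $s$. It suffices to prove the assertions for $s$ in an open set. Take $s$ non-real with large real part. As in the last two proofs,
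\[
\int_{\sigma_t}\chi^s\omega=\sum_{j=0}^{h-1}t^{js}G_j(t),\qquad\text{and so}\qquad\int_{\zeta_t}\chi^s\omega=\prod_{j=1}^{h-1}(1-q^j)\cdot G_0(t),
\]
with $t^bG_j$ holomorphic. Let $t\to0$ through positive values. The first integral tends to $\Phi(s)$ by dominated convergence, and the terms with $j\ge1$ tend to $0$. Hence $G_0$ is holomorphic at $0$ with value $\Phi(s)$.
\end{proof}

\begin{rmk}
Integrals with a logarithm in the numerator were left aside in \cite[\S1.2]{BK}. Logarithms of ratios of positive polynomials arise by differentiating \eqref{period} in $s$, so these integrals are continued over the chains of proposition \ref{chain} as well. For example, differentiating \eqref{minpol} at $s=0$ gives
\[
(m-1)^h\int_{\sigma_t}\omega\log\chi=\pi i\,h(h-1)\int_{N^{h-1}\sigma_t}\omega .
\]
\end{rmk}

\subsection{Simplices vs tubes}
Let $\Gamma$ be a chain of three bubbles, so that $\psi=r_1r_2r_3$ with $r_i=A_{2i-1}+A_{2i}$, and let $\omega=\Omega/\psi^2$. The integral over $\{\sum A_e=1,\ A_e\ge t\}$ is
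\[
\int_{r_i\ge2t,\ r_1+r_2+r_3=1}\ \prod_{i=1}^3\Big(1-\frac{2t}{r_i}\Big)\Big(\frac1{r_1r_2}+\frac1{r_1r_3}+\frac1{r_2r_3}\Big)dr_1dr_2=3(\log t)^2+O(|\log t|).
\]
For any $Q$ the simplex $\sigma_t$ lies between two such regions, with $t$ replaced by constant multiples of $t$. So $\int_{\sigma_t}\omega$ has leading coefficient $3$.

The matrix of \cite[\S8.3]{BK} gives instead one product of three bubble periods, each equal to $1$, for every flag $\emptyset\neq\gamma_1\subsetneq\gamma_2\subsetneq\Gamma$ of core subgraphs. There are $6$ flags. That matrix is therefore not the monodromy of the family \eqref{cut}. The comparison of tubes with $\Delta_t$ in \cite[\S6]{BK} is carried out in codimension one, and the model in our introduction shows what changes in codimension two. Bloch and Kreimer note in \cite[\S9.1]{BK} that their weights differ from the physical ones by factorials. The example shows that such factorials are already present in the monodromy of $\sigma_t$.

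\section{Limiting Mixed Hodge Structures}\label{seclim}
Put $U=\P^d-X$. The groups $H_d(U,\Delta_t;\Q)$ form an admissible variation of mixed Hodge structure on $D^*$. Let $H_{\lim}$ be its limit and $M_*$ the weight filtration of the limit. As a vector space we identify $H_{\lim}$ with the fibre at small $t>0$.

\subsection{Weights}
\begin{prop}\label{weights}
For $0\le k\le h-1$ the class $N^k\sigma_t$ lies in $M_{-2k}$ and not in $M_{-2k-1}$.
\end{prop}
\begin{proof}
For a family of pairs of dimension $c$, the Hodge filtration on homology jumps only in $[-c,0]$. The same then holds in the limit, so the limit weights lie in $[-2c,0]$. Thus $\sigma_t\in M_0$, and $N^k\sigma_t\in M_{-2k}$ because $NM_j\subset M_{j-2}$.

Suppose $N^k\sigma_t\in M_{-2k-1}$. Then $N^{h-1}\sigma_t\in M_{-2(h-1)-1}$. The map $\partial_T$ is a morphism of variations, and its target comes from pairs of dimension $h-1$. So $\partial_TN^{h-1}\sigma_t=0$, contrary to theorem \ref{graph}(i).
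\end{proof}

\subsection{Bounded classes}
Let $P=P(\Gamma)\to\P^d$ be the toric blowup along the coordinate subspaces of the proper core subgraphs. Let $Y\subset P$ be the closure of the part of $X$ in the torus, let $B$ be the toric boundary, and put $V=P-Y$. We recall the following from \cite{BEK} and \cite[\S\S3, 5]{BK}.
\begin{itemize}
\item $U$ is open in $V$. The non-negative part $\sigma_P$ of $P$ is a ball contained in $V$, and it meets $B$ in its boundary.
\item The orbit closures in $P$ are products of the varieties $P(\Gamma')$ of subquotient graphs. On them $Y$ cuts out the union of the pullbacks of the $Y(\Gamma')$.
\item The fixed points correspond to maximal flags of core subgraphs with one edge chosen in each successive quotient. So the maximal cones of the fan are the cones \eqref{cone}.
\end{itemize}
The {\it graph motive} is $H^d(V,B)$.

On the chart of \eqref{cone} the monomial $\prod A_{c_j}$ divides all monomials of $\psi$, by the greedy property, and $\psi/\prod A_{c_j}$ is an equation for $Y$. Therefore the functions
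\[
f_T=\psi^{-1}\prod_{e\notin T}A_e
\]
are regular on $V$, and $\max_T|f_T|$ is a proper function on $V$.

Let $S\subset\mathbb A^1$ be the set where $g_t$ is invertible. Let $\mathcal D\subset V\times S$ be the zero locus of the pullback of $\prod_e(g_t^{-1}A)_e$. Its fibre over $t\neq0$ is the preimage of $\Delta_t$, and its fibre over $0$ is $B\cap V$. For a compact semialgebraic set $C\subset V$ put
\[
H(C)=H_d(C\cap U,\Delta_t;\Q),\qquad 0<t\ll1 .
\]
By semialgebraic triviality \cite[Ch.~9]{BCR} this does not depend on $t$. For small $t_0$ the pair $(C\times[0,t_0],\mathcal D)$ retracts to its fibre over $0$, which gives a map $H(C)\to H_d(C,B)$. We define the space of {\it bounded classes} by $H^b=\varinjlim_CH(C)$. It comes with maps
\[
H_{\lim}\xleftarrow{\ \iota\ }H^b\xrightarrow{\ \spe\ }H_d(V,B).
\]
The simplex $\sigma_t$ lies in $\sigma_P$. It defines a bounded class, and $\spe(\sigma_t)=\sigma_P$.

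\begin{thm}\label{bounded}
The space $H^b$ carries a mixed Hodge structure for which $\iota$ and $\spe$ are morphisms. The map $\iota$ is injective. Thus $H^b$ is a sub-Hodge structure of $H_{\lim}$, and it is stable under $N$.
\end{thm}
\begin{proof}
We use these facts from \cite{S1}. Complexes obtained from the constant sheaf by direct images, extension by zero, restriction and the nearby cycle functor $\Psi$ underlie complexes of mixed Hodge modules. The adjunction and specialization maps are morphisms of such, and $\Psi$ commutes with proper direct images.

Let $K$ be the extension by zero of $\Q$ from $(V\times S)-\mathcal D$ to $V\times S$. Put $S^*=S-\{0\}$, and let $G$ be the derived direct image of $K|_{U\times S^*}$ on $P\times S^*$. Restriction, and the maps $K|_{t=0}\to\Psi K\to\Psi G|_V$, give morphisms of mixed Hodge structures
\begin{equation}\label{zigzag}
H^d(P,\Psi G)\longrightarrow H^d(V,\Psi G)\longleftarrow H^d(V,K|_{t=0})=H^d(V,B).
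\end{equation}
They commute with the monodromy, which is trivial on the right. Since $P$ is proper, the group on the left is the dual of $H_{\lim}$.

To identify the middle group, compute nearby cycles along the ray $t>0$. For compact semialgebraic $C$, proper base change identifies $H^d(C,\Psi(G|_{C\times S^*}))$ with $H^d(C\times\{t\},G)$ for small $t$. Over the interior of $C$, restriction to $C$ commutes both with $\Psi$ and with the direct image from $U$. So whenever $C$ lies in the interior of $C'$ we get restriction maps
\[
H^d(C',\Psi G)\to H(C)^\vee,\qquad H(C')^\vee\to H^d(C,\Psi G),
\]
compatible with the transition maps of both systems. All these groups are finite dimensional. Passing to the limit over $C$ identifies $H^d(V,\Psi G)$ with the dual of $H^b$, and the maps \eqref{zigzag} with the duals of $\iota$ and $\spe$.

It remains to prove injectivity. Suppose a class in $H(C)$ vanishes in $H_d(U,\Delta_t)$. Choose $\rho$ with $|f_T|<\rho$ on $C$ for all $T$, and put
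\[
Z=\{x\in U:|f_T(x)|<\rho\text{ for all }T\},\qquad C'=\{x\in V:|f_T(x)|\le\rho\text{ for all }T\}.
\]
The set $Z$ is an analytic polyhedron in the Stein manifold $U$, so it is Stein and Runge in $U$. By the Oka--Weil theorem \cite{H}, every holomorphic $d$-form on $Z$ is a locally uniform limit of holomorphic $d$-forms on $U$. Our class has integral zero on the latter, and hence on the former. By lemma \ref{detect}(ii) it vanishes in $H_d(Z,\Delta_t)$. The set $C'\supset Z$ is compact and independent of $t$, so the class vanishes in $H(C')$.
\end{proof}

As $V$ need not be affine, there is no reason for a de Rham class of the graph motive to be given by a global form. The theorem supplies global forms on $U$ instead.

\begin{cor}\label{allperiods}
Let $Q$ have rational entries. For every class $\xi\in H^d_{DR}(V,B)$ defined over $\Q$ there are $k\ge0$ and $R\in\Q[t,t^{-1}][A]$ with
\[
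\langle\sigma_P,\xi\rangle=\lim_{t\to0^+}\int_{\sigma_t}\frac{R\,\Omega}{\psi^k}.
\]
\end{cor}
\begin{proof}
All the varieties are defined over $\Q$. The functors used above preserve $\Q$-structures on the underlying $D$-modules \cite[1.8(ii) and \S\S2--5]{S2}, so \eqref{zigzag} respects the de Rham $\Q$-structures. Its first map is onto by theorem \ref{bounded}. Hence the image of $\xi$ in the middle group lifts to a rational de Rham class $\xi'$ in the unipotent part of the limit cohomology.

The class $\xi'$ is the value at $0$ of a section over $\Q(t)$ of Deligne's canonical extension of the Gauss--Manin bundle. As in lemma \ref{detect}, this section is represented by a form $R\Omega/\psi^k$ with $R\in\Q(t)[A]$. Truncating the Laurent series of the coefficients at high order does not change its value at $0$. Then
\[
\int_{\sigma_t}\frac{R\,\Omega}{\psi^k}=\sum_j\frac1{j!}\Big(\frac{\log t}{2\pi i}\Big)^j\langle N^j\sigma_t,\xi'\rangle+o(1).
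\]
Finally $\langle N^j\sigma_t,\xi'\rangle=\langle\spe N^j\sigma_t,\xi\rangle$, which is $\langle\sigma_P,\xi\rangle$ for $j=0$ and zero for $j>0$.
\end{proof}

Brown conjectured that the motivic periods of a graph are regularized versions of integrals with polynomial numerator \cite[Conjecture 1]{Br}, and he suggested limiting mixed Hodge structures as the regularization. The identity in corollary \ref{allperiods} is induced by the morphisms \eqref{zigzag}. With regularization understood as the limit along $\Delta_t$, it gives this first assertion of the conjecture for core graphs without masses and momenta. We do not address its second assertion, on periods of low weight.

\subsection{The span of the tubes}
Triangulate $P$ compatibly with $B$, $Y$ and $\sigma_P$. This gives a compact semialgebraic neighborhood $\sN\subset V$ of $\sigma_P$ such that $(\sN,B\cap\sN)$ deformation retracts to $(\sigma_P,\partial\sigma_P)$. Let $W_\sN\subset H^b$ be the image of $H(\sN)$. The tubes of \cite{BK} are built on small circle bundles over $\sigma_P$. So the space $W$ spanned by them and by $\sigma_t$ is contained in $W_\sN$. It is asked in \cite[Remarks 1.1(iv)]{BK} whether $W$ is a sub-Hodge structure of the limit.

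\begin{lem}\label{rational}
If $\Q\sigma_P$ is a sub-Hodge structure of $H_d(V,B)$, then $\langle\sigma_P,\xi\rangle\in\Q$ for every $\xi\in H^d_{DR}(V,B)$ defined over $\Q$.
\end{lem}
\begin{proof}
Consider the spectral sequence $E_1^{p,j}=\bigoplus H^j(V\cap P')\Rightarrow H^{p+j}(V,B)$, where $P'$ runs over the orbit closures of codimension $p$. Each $V\cap P'$ is a non-empty smooth rational variety. Its $\gr^0_FH^j$ is $H^j(\mathcal O)$ of a smooth compactification, and so vanishes for $j>0$. The row $j=0$ is the cellular chain complex of the ball $\sigma_P$. Hence $\gr_F^0H^d(V,B)$ is one dimensional, spanned by the class $e_0$ coming from a vertex. This class has weight $0$ and is rational in both Betti and de Rham cohomology. We normalize it by $\langle\sigma_P,e_0\rangle=1$.

The Hodge filtration is defined over $\Q$ on de Rham cohomology, so $\xi=re_0+\xi_1$ with $r\in\Q$ and $\xi_1\in F^1$. A one dimensional Hodge structure $\Q\sigma_P$ pairing non-trivially with $e_0$ has type $(0,0)$. Then $\sigma_P$ annihilates $F^1$, and $\langle\sigma_P,\xi\rangle=r$.
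\end{proof}

\begin{thm}\label{notsub}
Suppose $\Gamma$ contains a subdivision of $K_4$. Then for every $Q$, no sub-Hodge structure of $H_{\lim}$ containing $\sigma_t$ is contained in $W_\sN$. In particular $W$ is not a sub-Hodge structure.
\end{thm}
\begin{proof}
Let $H'$ be such a sub-Hodge structure. By theorem \ref{bounded} it is a sub-Hodge structure of $H^b$. On $W_\sN$ the map $\spe$ takes values in the image of $H_d(\sN,B)=\Q\sigma_P$. So $\spe(H')=\Q\sigma_P$ is a sub-Hodge structure of $H_d(V,B)$.

Let $\gamma\subset\Gamma$ be a subdivision of $K_4$; it is core. If $\gamma\neq\Gamma$, pass to the divisor $P(\gamma)\times P(\Gamma/\!/\gamma)$ and then to a fixed point in the second factor. Next pass to the coordinate divisors which contract $\gamma$ to $K_4$. We arrive at an orbit closure isomorphic to $P(K_4)$, on which $Y$ cuts out $Y(K_4)$. The iterated boundary map to this face is a morphism of mixed Hodge structures, and it takes $\sigma_P$ to $\pm\sigma_{P(K_4)}$. Thus $K_4$ satisfies the hypothesis of lemma \ref{rational}.

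For $K_4$ the form $\Omega/\psi^2$ is regular on $V$ and has period $6\zeta(3)$ \cite{BEK}. This number is irrational by Ap\'ery's theorem \cite{A}, a contradiction.
\end{proof}

\begin{rmk}
The theorem covers every primitive log divergent graph with more than one loop. Such a graph has $n=2h$, and $|\gamma|>2h(\gamma)$ for every non-empty proper core subgraph. So it has no tadpoles and no multiple edges. It has no two-valent vertex either, since deleting one leaves $2h-2$ edges and $h-1$ loops. By Dirac's theorem, a simple graph with all valences at least three contains a subdivision of $K_4$.
\end{rmk}

\begin{thebibliography}{AGIS}
\bibitem[AGIS]{AGIS} M. Abouzaid, S. Ganatra, H. Iritani, N. Sheridan, {\it The Gamma and Strominger--Yau--Zaslow conjectures: a tropical approach to periods}, Geom. Topol. 24 (2020); arXiv:1809.02177.
\bibitem[A]{A} R. Ap\'ery, {\it Irrationalit\'e de $\zeta(2)$ et $\zeta(3)$}, Ast\'erisque 61 (1979), 11--13.
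\bibitem[BEK]{BEK} S. Bloch, H. Esnault, D. Kreimer, {\it On motives associated to graph polynomials}, Comm. Math. Phys. 267 (2006), 181--225.
\bibitem[BK]{BK} S. Bloch, D. Kreimer, {\it Mixed Hodge structures and renormalization in physics}, Commun. Number Theory Phys. 2 (2008); arXiv:0804.4399.
\bibitem[BCR]{BCR} J. Bochnak, M. Coste, M.-F. Roy, {\it Real Algebraic Geometry}, Springer, 1998.
\bibitem[Br]{Br} F. Brown, {\it Feynman amplitudes, coaction principle, and cosmic Galois group}, Commun. Number Theory Phys. 11 (2017); arXiv:1512.06409.
\bibitem[BrK]{BrK} F. Brown, D. Kreimer, {\it Angles, scales and parametric renormalization}, Lett. Math. Phys. 103 (2013); arXiv:1112.1180.
\bibitem[D]{D} P. Deligne, {\it \'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.
\bibitem[DPP]{DPP} C. Dupont, E. Panzer, B. Pym, {\it Regularized integrals and manifolds with log corners}, arXiv:2312.17720.
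\bibitem[H]{H} L. H\"ormander, {\it An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.
\bibitem[KU]{KU} T. Kaneko, T. Ueda, {\it A geometric method of sector decomposition}, Comput. Phys. Commun. 181 (2010), 1352--1361.
\bibitem[PS]{PS} A. Pak, A. Smirnov, {\it Geometric approach to asymptotic expansion of Feynman integrals}, Eur. Phys. J. C 71 (2011), 1626.
\bibitem[Po]{Po} A. P\~oldaru, {\it Expansion by regions derivation from the Mellin transform}, arXiv:2607.26291.
\bibitem[S1]{S1} M. Saito, {\it Mixed Hodge modules}, Publ. RIMS 26 (1990), 221--333.
\bibitem[S2]{S2} M. Saito, {\it On the formalism of mixed sheaves}, arXiv:math/0611597.
\bibitem[ST]{ST} T. Saito, K. Takeuchi, {\it On the monodromies and the limit mixed Hodge structures of families of algebraic varieties}, arXiv:1603.00702.
\bibitem[SSS]{SSS} T. Semenova, A. Smirnov, V. Smirnov, {\it On the status of expansion by regions}, Eur. Phys. J. C 79 (2019); arXiv:1809.04325.
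\bibitem[Sp]{Sp} E. Speer, {\it Ultraviolet and infrared singularity structure of generic Feynman amplitudes}, Ann. Inst. H. Poincar\'e A 23 (1975), 1--21.
\bibitem[St]{St} A. Stapledon, {\it Formulas for monodromy}, arXiv:1405.5355.
\bibitem[V]{V} J.-L. Verdier, {\it Stratifications de Whitney et th\'eor\`eme de Bertini--Sard}, Invent. Math. 36 (1976), 295--312.
\end{thebibliography}
\end{document}
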